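\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Geodesic rays without symmetry]{Limits of polarizations along geodesic rays\\ of K\"ahler metrics without symmetry}
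\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arbitrary complete smooth geodesic ray of K\"ahler metrics on a compact manifold, with Hamiltonian $H$. We first prove that its K\"ahler polarizations have a limit $\shP_\infty$, in measure and in Satake's topology. The limit is a measurable field of semipositive Lagrangian subspaces, and its real directions are determined by the Hamiltonian flow of $H$ alone. We then show that the quantizations of $H$ converge along the ray, at a rate independent of Planck's constant, and that the limiting spectrum does not change when the ray is deformed with $H$ fixed. Finally, we relate the real directions of $\shP_\infty$ to the second term in the growth of the K-energy.
\end{abstract}

\maketitle

\section{Introduction}

Geometric quantization depends on the choice of a polarization, and one way to compare two choices is to reach one of them as a limit of K\"ahler polarizations. Leung and Wang \cite{LW} obtained such limits from geodesic rays. They let a torus $T$ act on a K\"ahler manifold by Hamiltonian isometries, with moment map $\mu$, and took a strictly convex function $\varphi$. They proved that the imaginary time flow of $\varphi\circ\mu$ gives a complete geodesic ray, along which the K\"ahler polarizations converge to
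$$\shP_{\mathrm{mix}}=(\shP_J\cap\shD_\CC)\oplus\shI_\CC .$$
Here $\shI$ is tangent to the orbits and $\shD=\ker d\mu$ is its symplectic orthogonal.

In this paper we drop the symmetry. We show that \emph{every} complete geodesic ray determines a distribution $\shI$, a limit polarization, and a limiting quantization of its Hamiltonian. There is no formula for the ray, so we use the ergodic theory of the real time flow in place of local models. Our only assumption is the following.

\begin{enumerate}
\item[$(*):$] $(M,\omega)$ is a compact connected symplectic manifold of real dimension $2m$, and $\{J_t\}_{t\ge0}$ is a complete geodesic ray with Hamiltonian $H\in C^\infty(M,\RR)$ (Definition \ref{def-ray}).
\end{enumerate}
We write $g_t=\omega(-,J_t-)$ and $\shP_t=T^{0,1}_{J_t}$, and denote by $\vol$ the Liouville measure of total mass one. The Schwarz lemma gives the leading behaviour of the ray.

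\begin{theorem}[Theorem \ref{thm-N}]
Assume $(*)$. Then $J_t/t$ converges at every point to an endomorphism $N$ with $N^2=0$, and $(M,g_t/t)$ converges in the Gromov--Hausdorff sense. The derivative of the Hamiltonian flow of $H$ grows at most linearly.
\end{theorem}

Our main result constructs the limit itself. A \emph{measurable polarization} is a measurable field $\shQ$ of semipositive Lagrangian subspaces of $TM\otimes\CC$. Its real part is $\Re\shQ=\shQ\cap TM$.

\begin{theorem}[Theorem \ref{thm-main}]
Assume $(*)$. There is a measurable polarization $\shP_\infty$, unique up to null sets, such that, with $\shI=\Re\shP_\infty$ and $\shD=\shI^\perp$,
\begin{enumerate}
\item[(i)] $g_t|_{\shI}\to0$ in measure;
\item[(ii)] $(\shP_t\cap\shD_\CC)\oplus\shI_\CC\to\shP_\infty$ almost everywhere.
\end{enumerate}
It is invariant under the flow of $H$, and $\shI\subset\Re\shQ$ for every invariant measurable polarization $\shQ$. In particular $\shI$ depends only on $\omega$ and $H$.
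\end{theorem}

Conditions (i) and (ii) express convergence to a boundary point of Siegel space in Satake's topology. The proof rests on a uniform estimate for the angle, seen from $J_t$, between $\shP_0$ and any invariant Lagrangian (Lemma \ref{lem-angle}). Applied to two independent subsequential limits of $\shP_t$, it forces them to have the same real part.

Leung and Wang take their limit in the Lagrangian Grassmannian. In that topology we obtain the following.

\begin{theorem}[Theorems \ref{thm-grass} and \ref{thm-torus}]
Assume $(*)$. In the Lagrangian Grassmannian, $\shP_t\to\shP_\infty$ almost everywhere on $\{\shI=\im N\}$, and in measure on $\{\dim\shI=m\}$. If $H=\varphi\circ\mu$ on an open set with a Hamiltonian torus action, which need not preserve any $J_t$, then $\shP_t$ converges at every point of that set.
\end{theorem}

For quantization we need a line bundle.

\begin{enumerate}
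\item[$(**):$] Assume $(*)$ and fix a Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$. For $k\ge1$, let $T_t$ be the Toeplitz operator of $kH$ on $\shH_t=H^0((M,J_t),K\otimes L^k)$, and let $\widehat H$ be the prequantum operator \eqref{eq-KS}.
\end{enumerate}

\begin{theorem}[Theorems \ref{thm-quantum} and \ref{thm-indep}]
Assume $(**)$ and identify the spaces $\shH_t$ by parallel transport. Then $T_t$ has a limit $T_\infty$, and for all $k\ge1$ and $t>0$,
$$0\le T_t-T_\infty\le\frac{m}{2t},\qquad \|(\widehat H-T_\infty)\alpha\|_t\le\frac{m+1}{2t}\|\alpha\|_t\quad(\alpha\in\shH_t).$$
The spectrum of $T_\infty$ is the same for two complete rays with Hamiltonian $H$ whose initial complex structures are everywhere at Siegel distance less than $1$.
\end{theorem}

Thus $H$ becomes quantizable at the end of the ray, and its quantization there is locally independent of the polarization, at every level $k$. The last result connects $\shP_\infty$ with the K-energy $\shK(t)$, normalized by \eqref{eq-K}.

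\begin{theorem}[Theorem \ref{thm-K}]
Assume $(*)$. The slope $\kappa=\lim\shK'(t)$ is finite, and
$$\liminf_{t\to\infty}\frac{\kappa t-\shK(t)}{\log t}\ge\int_M\rank N\,d\vol .$$
If $\kappa t-\shK(t)$ is bounded, then $\shI=0$ and $J_t$ converges almost everywhere.
\end{theorem}

Two questions are left open. We do not prove that $\shP_\infty$ is smooth or involutive. We also do not prove convergence in the Grassmannian on the set where $\im N\ne\shI$ and $\dim\shI<m$, and we do not know whether this set can have positive measure.

Limits of polarizations along geodesic rays have been computed for toric manifolds \cite{BFMN,GMN}, for torus actions \cite{LW,LW3}, and for cotangent bundles of compact groups and symmetric spaces \cite{BHKMN,BFHMN}. Arezzo and Tian \cite{AT} constructed rays from degenerations with smooth central fibre. In each case a compact group action is part of the data. To our knowledge there was no convergence theorem without one. The use of the Schwarz lemma and of Herglotz functions on Monge--Amp\`ere leaves goes back to Burns \cite{Bu} and Lempert--Sz\H{o}ke \cite{LS}; see also Berndtsson \cite{Be2}. Theorem \ref{thm-N} is a direct consequence of that idea. The monotonicity of $T_t$ is a form of Berndtsson's positivity theorem \cite{Be0,Be1}. Invariant measures on Grassmann bundles come from the work of Furstenberg and Zimmer \cite{Zi}, and Schmid's nilpotent orbit theorem \cite{Sc} is the model for the shape of the limit.

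\section{Preliminaries}

This section fixes conventions and collects the facts about Siegel space and the $L^2$ estimate that we need. We write $\HH=\{\sigma=s+it:t>0\}$, and $\pi_t(s)=t/\pi(s^2+t^2)$ for the Poisson kernel. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm.

\subsection{Geodesic rays and Hamiltonian flows}

As in \cite{LW}, let $\imath_{X_H}\omega=-dH$. Put $V=-X_H$ and let $\Phi_s$ be the flow of $V$.

\begin{definition}\label{def-ray}
A \emph{complete geodesic ray with Hamiltonian $H$} is a smooth family $\{J_t\}_{t\ge0}$ of $\omega$-compatible complex structures such that $\partial_tJ_t=J_t\,L_VJ_t$.
\end{definition}

This is the usual notion in the symplectic picture of Semmes \cite{Se} and Donaldson \cite{Do}. Indeed, let $\omega_t=\omega+2i\partial\bar\partial u_t$ be K\"ahler forms on $(M,J)$ with $\ddot u=|\nabla\dot u|^2$, and let $\psi_t$ be generated by $-\nabla\dot u_t$. Then $\psi_t^*\omega_t=\omega$, the function $H=-\dot u_t\circ\psi_t$ is independent of $t$, and $J_t=\psi_t^*J$ satisfies $\partial_tJ_t=L_{J_tV}J_t=J_tL_VJ_t$. For analytic data this is the imaginary time flow $e^{-itX_H}$ of Mour\~ao and Nunes \cite{MN}.

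For $\sigma=s+it\in\overline\HH$ put $J(\sigma)=\Phi_s^*J_t$ and $\shP(\sigma)=T^{0,1}_{J(\sigma)}$. Then
\begin{equation}\label{eq-equiv}
d\Phi_s\,\shP(\sigma)_p=\shP(\sigma-s)_{\Phi_s(p)}.
\end{equation}

\begin{lemma}\label{lem-hol}
For each $p$, the map $\sigma\mapsto\shP(\sigma)_p$ is holomorphic on $\HH$.
\end{lemma}

\begin{proof}
We have $\partial_tJ=J\partial_sJ$. Let $u(\sigma)\in\shP(\sigma)_p$ be smooth. Differentiating $Ju=-iu$ gives $(J+i)\,\partial u=-(\partial J)u$ for $\partial=\partial_s,\partial_t$. In particular $(\partial_sJ)u$ has type $(1,0)$. Hence $(J+i)(\partial_s+i\partial_t)u=-(1+iJ)(\partial_sJ)u=0$, so $\partial_{\bar\sigma}u\in\shP(\sigma)_p$.
\end{proof}

\subsection{Polarizations and the Siegel disc}\label{sec-disc}

Let $(E,\omega)$ be a symplectic vector space of dimension $2m$. A Lagrangian $P\subset E_\CC$ is \emph{positive} or \emph{semipositive} if the Hermitian form $i\omega(u,\bar u)$ is so on $P$. The positive ones are the spaces $P_J=T^{0,1}_J$ of compatible complex structures. For semipositive $P$, the null space of the form is the complexification of the isotropic space $\Re P=P\cap E$.

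Fix a compatible $J$ and $J$-unitary coordinates $z$, so that $\omega=\frac i2\sum dz_j\wedge d\bar z_j$. The semipositive Lagrangians are
$$\{u\in E_\CC: z(u)=W\bar z(u)\},\qquad W^T=W,\quad\|W\|\le1 ,$$
and positivity means $\|W\|<1$. We call $W$ the \emph{matrix relative to $J$}. A unitary change of coordinates replaces it by $UWU^T$. A vector $v\in E$ with $w=z(v)$ lies in the Lagrangian if and only if $w=W\bar w$.

Let $J'$ have matrix $W$ and put $R=(1-WW^*)^{1/2}$. By Takagi's factorization we may take $W=\diag(\tau_j)$ with $0\le\tau_j<1$. One then sees that $\zeta=R^{-1}(z-W\bar z)$ are $J'$-unitary coordinates. Hence
\begin{equation}\label{eq-metric}
g_{J'}(v,v)=|R^{-1}(w-W\bar w)|^2,
\end{equation}
and the eigenvalues of $g_{J'}$ relative to $g_J$ are $\big(\frac{1+\tau_j}{1-\tau_j}\big)^{\pm1}$. The \emph{Siegel distance} is $d(J,J')=(\sum_j\artanh^2\tau_j)^{1/2}$. It comes from a complete K\"ahler metric of nonpositive curvature.

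\begin{lemma}\label{lem-mob}
Let semipositive Lagrangians $P,Q$ have matrices $X,\Xi$ in the coordinates $z$, and $X',\Xi'$ in the coordinates $\zeta$. Then
\begin{equation}\label{eq-mob}
1-X'\bar\Xi'=R\,(1-X\bar W)^{-1}(1-X\bar\Xi)(1-W\bar\Xi)^{-1}R .
\end{equation}
\end{lemma}

\begin{proof}
Substitution gives $\Xi'=R^{-1}(\Xi-W)(1-\bar W\Xi)^{-1}\bar R$. Transposing the same formula for $X'$ gives $X'=R(1-X\bar W)^{-1}(X-W)\bar R^{-1}$. So \eqref{eq-mob} amounts to
$$(1-X\bar W)R^{-2}(1-W\bar\Xi)-(X-W)\bar R^{-2}(\bar\Xi-\bar W)=1-X\bar\Xi .$$
This follows on expanding, since $R^{-2}W=W\bar R^{-2}$ and $\bar WR^{-2}=\bar R^{-2}\bar W$.
\end{proof}

Define
$$\Delta(J;P,Q)=|\det(1-X\bar\Xi)|\in[0,2^m].$$
This is a symplectic invariant of the triple, and it is nonzero if $P$ is positive. Take determinants in \eqref{eq-mob}, and then exchange $J$ and $J'$. For positive $P$ this gives
\begin{equation}\label{eq-base}
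\big|\log\Delta(J';P,Q)-\log\Delta(J;P,Q)\big|\le m\log\frac{1+\|W\|}{1-\|W\|}.
\end{equation}

Let $I\subset E$ be isotropic and let $P=P_J$ be positive. Then $P\cap I_\CC=0$, so $P$ is transverse to $I^\perp_\CC$. The \emph{reduction} $P^I$ is the image of $P\cap I_\CC^\perp$ in $(I^\perp/I)_\CC$. It is a positive Lagrangian and depends holomorphically on $P$. Its metric is the quotient metric of $g_J|_{I^\perp}$, because the orthogonal complement of $I$ in $I^\perp$ is the complex subspace $I^\perp\cap JI^\perp$.

\begin{definition}
Let $P$ be semipositive with $I=\Re P$. We say that $P_{J_t}\to P$ in \emph{Satake's topology} (cf.\ \cite{Sa}) if $g_{J_t}|_I\to0$ and $P_{J_t}^I\to P/I_\CC$. The second condition is equivalent to $(P_{J_t}\cap I_\CC^\perp)\oplus I_\CC\to P$.
\end{definition}

\subsection{Nevanlinna's representation}\label{sec-nev}

Given an isotropic $I$ of dimension $r$, choose linear coordinates $x=(x',x'')$ and $\theta=(\theta',\theta'')$ in $\RR^r\times\RR^{m-r}$, with $\omega=\sum dx_j\wedge d\theta_j$ and $I$ the $\theta'$-plane. A positive Lagrangian is a graph
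$$\theta=Zx,\qquad Z=\begin{pmatrix}A&B\\B^T&C\end{pmatrix}=Z^T,\qquad\Im Z>0 .$$
Its metric on the $\theta$-plane is $(\Im Z)^{-1}$, and its reduction by $I$ is $\theta''=Cx''$. The graph can also be written as
\begin{equation}\label{eq-graph}
x'=A^{-1}\theta'-A^{-1}Bx'',\qquad\theta''=B^TA^{-1}\theta'+(C-B^TA^{-1}B)x'' .
\end{equation}

\begin{theorem}[see \cite{GT}]\label{thm-nev}
A holomorphic matrix function $Z$ on $\HH$ with $(Z-Z^*)/2i\ge0$ has the form
$$Z(\sigma)=Z_0+\sigma Z_1+\int_\RR\Big(\frac1{y-\sigma}-\frac y{1+y^2}\Big)d\rho(y),$$
where $Z_0$ is Hermitian, $Z_1=\lim_{t\to\infty}Z(it)/it\ge0$, and $\rho$ is a nonnegative matrix measure with $\int(1+y^2)^{-1}d\rho$ finite.
\end{theorem}

\subsection{Berndtsson's estimate}

Let $L$ be as in $(**)$ and let $d^\nabla$ be the covariant exterior derivative of $L^k$. On $L^k$-valued $m$-forms consider the indefinite Hermitian form
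$$[\alpha,\beta]=i^{m^2}\int_M\alpha\wedge\bar\beta .$$
Neither $d^\nabla$ nor $[\,,]$ involves a complex structure.

Now fix a compatible complex structure $J$, with $L^2$ norm $\|\cdot\|$. Then $\shH_J=H^0((M,J),K\otimes L^k)$ is the space of $d^\nabla$-closed $(m,0)$-forms. Forms of different types are orthogonal for $[\,,]$, and $|[\alpha,\beta]|\le\|\alpha\|\|\beta\|$. We have $[\alpha,\alpha]=\|\alpha\|^2$ for $(m,0)$-forms, and $[\alpha,\alpha]=-\|\alpha\|^2$ for primitive $(m-1,1)$-forms. The orthogonal projection $\Pi$ onto $\shH_J$ therefore satisfies $[\Pi\gamma,\alpha]=[\gamma,\alpha]$ for $\alpha\in\shH_J$. The following form of H\"ormander's estimate underlies \cite{Be0,Be1}.

\begin{lemma}\label{lem-L2}
If $\gamma$ is a smooth $m$-form with $d^\nabla\gamma=0$, then $\|\gamma^{m,0}-\Pi\gamma\|\le\|\gamma^{m-1,1}\|$.
\end{lemma}

\begin{proof}
Put $a=\gamma^{m,0}-\Pi\gamma$ and $b=\gamma^{m-1,1}$, and write $d^\nabla=\partial+\bar\partial$. The $(m,1)$-part of $d^\nabla\gamma=0$ is $\bar\partial a+\partial b=0$. By the Hodge theorem, $a=\bar\partial^*\eta$ for a $\bar\partial$-closed $(m,1)$-form $\eta$. The Bochner--Kodaira--Nakano identity \cite[Chapter VII]{De} gives $\|a\|^2=\|\partial^*\eta\|^2+k\|\eta\|^2$. Hence
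$$\|a\|^2=\langle\bar\partial a,\eta\rangle=-\langle b,\partial^*\eta\rangle\le\|b\|\,\|a\|.\qedhere$$
\end{proof}

\section{Main results}

\subsection{Construction of the nilpotent tensor $N$}

Fix $p\in M$ and $t>0$, and let $W_t(\sigma)$ be the matrix of $\shP(\sigma)_p$ relative to $J_t$. It is holomorphic by Lemma \ref{lem-hol}, has norm less than $1$, and vanishes at $it$. The Schwarz lemma gives
\begin{equation}\label{eq-schwarz}
\|W_t(\sigma)\|\le\Big|\frac{\sigma-it}{\sigma+it}\Big|,\qquad e_t(p):=|W_t'(it)|^2\le\frac m{4t^2}.
\end{equation}
In particular, for $t'\ge t$ and $s\in\RR$,
\begin{equation}\label{eq-two}
\frac{1+\|W_t(it')\|}{1-\|W_t(it')\|}\le\frac{t'}t,\qquad
\frac{1+\|W_t(s+it)\|}{1-\|W_t(s+it)\|}\le\Big(1+\frac{|s|}t\Big)^2 .
\end{equation}

\begin{theorem}\label{thm-N}
Assume $(*)$.
\begin{enumerate}
\item[(i)] The metrics $g_t/t$ decrease with $t$, and $(M,g_t/t)$ has a Gromov--Hausdorff limit.
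\item[(ii)] The map $\Phi_s$ is $(1+|s|/t)$-Lipschitz for $g_t$.
\item[(iii)] The limit $N=\lim J_t/t$ exists at every point, is invariant under the flow, and satisfies $N^2=0$. Its image is isotropic, and $g_t(v,v)=O(1/t)$ for each $v\in\im N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-two} and the eigenvalues of \eqref{eq-metric}, we have $g_{t'}\le(t'/t)g_t$ and $\Phi_s^*g_t\le(1+|s|/t)^2g_t$. For $t\ge1$ the distance functions of $g_t/t$ are decreasing and equicontinuous, so they converge uniformly. This proves (i) and (ii).

The decreasing limit $q=\lim g_t/t$ is invariant by (ii), and it defines $N$ through $q=\omega(-,N-)$. Dividing $J_t^2=-1$ and $\omega(J_t-,J_t-)=\omega$ by $t^2$ shows that $N^2=0$ and that $\im N$ is isotropic. If $v=Nu$, then
$$g_t(v,v)^2=q(J_tv,u)^2\le q(u,u)\,q(J_tv,J_tv)\le q(u,u)\,g_t(v,v)/t.\qedhere$$
\end{proof}

\subsection{The angle estimate}

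Let $\shL\to M$ be the compact bundle of all semipositive Lagrangians. The flow acts on it by $\Phi_s(p,Q)=(\Phi_s(p),d\Phi_sQ)$. By \eqref{eq-base} and \eqref{eq-two},
\begin{equation}\label{eq-shift}
\big|\log\Delta(J(it-s);P,Q)-\log\Delta(J_t;P,Q)\big|\le2m\log(1+|s|/t)
\end{equation}
for positive $P$. The integral of the right side against $\pi_t(s)\,ds$ is at most $2m$, since $\frac2\pi\int_0^\infty\frac{\log(1+y)}{1+y^2}dy<1$.

\begin{lemma}\label{lem-angle}
Let $\nu$ be an invariant probability measure on $\shL$. For every $t>0$,
$$\int_\shL\log\frac{2^m}{\Delta(J_t;\shP_0,Q)}\,d\nu(p,Q)\le3m .$$
Hence $\nu\{\Delta(J_t;\shP_0,Q)<\varepsilon\}\le\eta(\varepsilon):=3m/\log(1/\varepsilon)$ for $0<\varepsilon<1$.
\end{lemma}

\begin{proof}
Fix $(p,Q)$ and let $\Xi$ be the matrix of $Q$ relative to $J_t$. The function
$$h(\sigma)=\log\frac{2^m}{|\det(1-W_t(\sigma)\bar\Xi)|}$$
is nonnegative and harmonic on $\HH$, and continuous on $\overline\HH$. Therefore
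$$\int h(s)\pi_t(s)\,ds\le h(it)=m\log2 .$$
By \eqref{eq-equiv} and the symplectic invariance of $\Delta$, the number $h(s)$ is the value at $\Phi_s(p,Q)$ of the function $\log\big(2^m/\Delta(J(it-s);\shP_0,\cdot)\big)$ on $\shL$. Integrating over $\shL$ and using the invariance of $\nu$, we get
$$\int_\RR\int_\shL\log\frac{2^m}{\Delta(J(it-s);\shP_0,Q)}\,d\nu\;\pi_t(s)\,ds\le m\log2 .$$
By \eqref{eq-shift}, replacing $J(it-s)$ by $J_t$ costs at most $2m$. The last assertion is Chebyshev's inequality.
\end{proof}

The next lemma translates a lower bound for the angle into the coordinates of $J_0$.

\begin{lemma}\label{lem-cone}
Let $W$ and $\Xi$ be the matrices of $(\shP_t)_p$ and $Q$ relative to $J_0$. Suppose that $\Delta(J_t;\shP_0,Q)\ge\varepsilon$, and put $c_\varepsilon=2^{m-1}/\varepsilon$. Then
\begin{equation}\label{eq-cone}
|\langle(1-W\bar\Xi)w,w\rangle|\le c_\varepsilon\langle(1-WW^*)w,w\rangle\quad\text{for all }w\in\CC^m,
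\end{equation}
and for $v\in\Re Q$ with $w=z(v)$,
\begin{equation}\label{eq-short}
g_t(v,v)\le c_\varepsilon^2\,\langle(1-WW^*)w,w\rangle .
\end{equation}
Moreover, if any two semipositive Lagrangians $P,Q$ have matrices $W,\Xi$ satisfying \eqref{eq-cone}, then $\Re P\subset\Re Q$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-mob} with $X=0$. Its left side has norm at most $2$ and determinant of modulus at least $\varepsilon$, so its inverse has norm at most $c_\varepsilon$. That is,
$$\|R^{-1}(1-W\bar\Xi)R^{-1}\|\le c_\varepsilon .$$
Evaluating the associated quadratic form at $Rw$ gives \eqref{eq-cone}. If $v\in\Re Q$, then $\bar w=\bar\Xi w$, and \eqref{eq-metric} gives $g_t(v,v)=|R^{-1}(1-W\bar\Xi)w|^2\le c_\varepsilon^2|Rw|^2$.

For the last assertion let $w=W\bar w$. Then $W^*w=\bar w$ and $WW^*w=w$. So \eqref{eq-cone} gives $|w|^2=\langle\bar\Xi w,\bar w\rangle$. Since $\|\Xi\|\le1$, this forces $\bar\Xi w=\bar w$, that is, $w=\Xi\bar w$.
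\end{proof}

\subsection{Construction of the limit polarization $\shP_\infty$}

A measurable polarization $\shQ$ is called \emph{invariant} if, for each $s$, we have $d\Phi_s\shQ_p=\shQ_{\Phi_s(p)}$ for almost every $p$.

\begin{theorem}\label{thm-main}
Assume $(*)$. There is a measurable polarization $\shP_\infty$, unique up to null sets, such that, with $\shI=\Re\shP_\infty$ and $\shD=\shI^\perp$,
\begin{enumerate}
\item[(i)] the norm of $g_t|_{\shI}$ relative to $g_0$ tends to $0$ in measure;
\item[(ii)] $(\shP_t\cap\shD_\CC)\oplus\shI_\CC\to\shP_\infty$ almost everywhere.
\end{enumerate}
It is invariant, and $\shI\subset\Re\shQ$ almost everywhere for every invariant measurable polarization $\shQ$.
\end{theorem}

\begin{proof}
\emph{Step 1: limit measures.} Let $\nu_t$ be the image of $\vol$ under the section $\shP_t:M\to\shL$. Call $\nu'$ a \emph{limit measure} if it is the weak limit of $\nu_{t_j}$ for some $t_j\to\infty$. Since $\shL$ is compact, every sequence $t_j\to\infty$ has a subsequence which gives a limit measure. All these measures project to $\vol$. By Lusin's theorem it follows that
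\begin{equation}\label{eq-stable}
\int f\,d\nu_{t_j}\to\int f\,d\nu'
\end{equation}
for every bounded measurable $f$ on $\shL$ which is continuous on each fibre.

Every limit measure is invariant. Indeed, by \eqref{eq-equiv}, $(\Phi_s)_*\nu_t$ is the image of $\vol$ under the section $\shP(it-s)$. By Cauchy's estimate, the matrices of $\shP(it-s)$ and $\shP(it)$ relative to $J_0$ differ by at most $|s|/t$.

\emph{Step 2: the real part.} Let $\nu'=\lim\nu_{t_j}$, and let $\nu$ be any invariant probability measure on $\shL$ which projects to $\vol$. Denote their conditional measures on the fibres by $\nu'_p$ and $\nu_p$. By \eqref{eq-stable}, on the fibre product $\shL\times_M\shL$ we have the weak convergence
$$\big(\delta_{(\shP_{t_j})_p}\otimes\nu_p\big)\,d\vol(p)\longrightarrow\big(\nu'_p\otimes\nu_p\big)\,d\vol(p).$$
The pairs $(P,Q)$ whose matrices relative to $J_0$ satisfy \eqref{eq-cone} form a closed set. By Lemmas \ref{lem-angle} and \ref{lem-cone}, each measure on the left gives it mass at least $1-\eta(\varepsilon)$. The same is then true of the limit. Let $\varepsilon\to0$ and use the last part of Lemma \ref{lem-cone}. For almost every $p$ we obtain
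\begin{equation}\label{eq-incl}
\Re P\subset\Re Q\qquad\text{for }(\nu'_p\otimes\nu_p)\text{-almost every }(P,Q).
\end{equation}

First take $\nu=\nu'$. By symmetry the inclusion is then an equality. So $\Re P$ is $\nu'_p$-almost surely equal to a single subspace $\shI_p$, which depends measurably on $p$. Next take for $\nu$ a second limit measure. Again by symmetry, $\shI$ does not depend on the limit measure. It is invariant because $\nu'$ is. Finally, take for $\nu$ the image of $\vol$ under an invariant measurable polarization $\shQ$. Then \eqref{eq-incl} gives $\shI\subset\Re\shQ$.

\emph{Step 3: collapse of $\shI$.} For $(p,P)\in\shL$ with matrix $W$ relative to $J_0$, let
$$f(p,P)=\max\{\langle(1-WW^*)w,w\rangle: w\in z(\shI_p),\ |w|\le1\}.$$
This function is bounded and continuous on the fibres. By Step 2 it vanishes almost everywhere for every limit measure. So \eqref{eq-stable} shows that $f(p,(\shP_t)_p)\to0$ in $L^1(\vol)$ as $t\to\infty$. Now apply Lemma \ref{lem-angle} to one limit measure, and use \eqref{eq-short}. For every $t$, the norm of $g_t|_{\shI_p}$ is at most $c_\varepsilon^2f(p,(\shP_t)_p)$ outside a set of volume at most $\eta(\varepsilon)$. Letting $t\to\infty$ and then $\varepsilon\to0$ proves (i).

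\emph{Step 4: the complex part.} For $(p,Q)\in\shL$ put $I=\Re Q$. The positive Lagrangian $Q/I_\CC$ makes $I^\perp/I$ a Hermitian space, and the flow on $\shL$ maps these spaces unitarily to one another. Let $\widetilde\shL$ be the space of triples $y=(p,Q,e)$, where $e$ is a unitary frame of $I^\perp/I$. A limit measure $\nu'$, together with Haar measure on the frames, gives an invariant probability measure on $\widetilde\shL$.

Let $F(y,\sigma)$ be the matrix of the reduction $\shP(\sigma)_p^I$ in the frame $e$. It has norm less than $1$, is holomorphic on $\HH$, and is continuous on $\overline\HH$. By \eqref{eq-equiv}, $F(y,s)=F(\Phi_s y,0)$ for real $s$. Hence
$$F(y,it)=\int_\RR F(\Phi_sy,0)\,\pi_t(s)\,ds .$$
The Poisson kernel is an average of the uniform densities on intervals $[-S,S]$, and $S\to\infty$ in probability as $t\to\infty$. We apply Birkhoff's theorem on each of the invariant sets where $\dim I$ is constant. It shows that $F(y,it)$ converges almost everywhere to the conditional expectation of $F(\cdot,0)$ on the invariant sets. The norm of the limit is at most the conditional expectation of $\|F(\cdot,0)\|$, which is less than $1$ almost everywhere.

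Since $I=\shI_p$ almost surely, the reduction of $(\shP_t)_p$ by $\shI_p$ converges to a positive Lagrangian for almost every $p$. Let $(\shP_\infty)_p$ be its preimage in $(\shD_p)_\CC$. Then $\Re\shP_\infty=\shI$ and (ii) holds. The bounded holomorphic function $F(y,\cdot)$ has the same limit along $s+it$ as along $it$. So $\shP_\infty$ is invariant by \eqref{eq-equiv}.

\emph{Step 5: uniqueness.} Suppose that another measurable polarization, with real part $\shI'$, satisfies (i) and (ii). Choose $t_j\to\infty$ along which both limits (i) hold almost everywhere. For $v\in\shI_p$ and $v'\in\shI'_p$ we have $\omega(v,v')^2\le g_{t_j}(v,v)\,g_{t_j}(v',v')\to0$, so $\shI'\subset\shD$. By (ii), the quotient metrics on $\shD/\shI$ converge to a positive definite metric. Hence the image of $v'$ there is zero, and $\shI'\subset\shI$. By symmetry $\shI'=\shI$, and then (ii) determines the limit.
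\end{proof}

\begin{remark}
Only a compact invariant set of positive volume was used. So Theorem \ref{thm-main} also holds, with local convergence in measure, when $M$ is noncompact and $H$ is proper.
\end{remark}

\subsection{Convergence in the Lagrangian Grassmannian}

The argument of Step 5 and Theorem \ref{thm-N}(iii) show that $\im N\subset\shI$ almost everywhere. In particular the set $\{\shI=\im N\}$ contains almost every point where the limit is K\"ahler.

\begin{theorem}\label{thm-grass}
Assume $(*)$. In the Lagrangian Grassmannian, $\shP_t\to\shP_\infty$ almost everywhere on $\{\shI=\im N\}$, and in measure on $\{\dim\shI=m\}$.
\end{theorem}

\begin{proof}
Where $\dim\shI_p=m$, the only Lagrangian with real part $\shI_p$ is $(\shI_p)_\CC$. So every limit measure is concentrated on $\shP_\infty$ over this set. The second assertion follows from \eqref{eq-stable}, applied to the distance from $\shP_\infty$.

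For the first, fix $p$ at which $I=\shI_p=\im N_p$ and Theorem \ref{thm-main}(ii) holds. Write $\shP(\sigma)_p$ as a graph $Z(\sigma)$ as in Subsection \ref{sec-nev}. Then $C(it)$ has a limit $C_\infty$. By Theorem \ref{thm-N}(iii), the upper left block of $(\Im Z(it))^{-1}$ is $O(1/t)$. Its inverse is at most $\Im A(it)$, so $\Im A(it)\ge ct$ for some $c>0$. Hence $A(it)^{-1}=O(1/t)$.

We claim that $B(it)=o(\sqrt t)$. In Theorem \ref{thm-nev}, the lower right block of $Z_1$ vanishes. Since $Z_1\ge0$, so do its off-diagonal blocks. Put
$$G(t_0,t)=\frac{Z(it_0)-Z(it)^*}{i(t_0+t)}-Z_1=\int_\RR\frac{d\rho(y)}{(y-it_0)(y+it)} .$$
The Cauchy--Schwarz inequality for the upper right block gives
$$\frac{\|B(it_0)-\overline{B(it)}\|^2}{(t_0+t)^2}\le\|G(t_0,t_0)\|\,\frac{\|\Im C(it)\|}t .$$
Thus $\limsup_t\|B(it)\|^2/t\le\|G(t_0,t_0)\|\,\|\Im C_\infty\|$. The right side tends to $0$ as $t_0\to\infty$, which proves the claim.

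By \eqref{eq-graph}, $(\shP_t)_p$ converges to $\{x'=0,\ \theta''=C_\infty x''\}$, which is $(\shP_\infty)_p$.
\end{proof}

When $H$ has a torus symmetry, even a local one which ignores the complex structure, no exceptional set is needed. This applies, for example, near any Liouville torus of an integrable $H$.

\begin{theorem}\label{thm-torus}
Assume $(*)$. Let $U\subset M$ be an open set with a Hamiltonian action of a torus $T$ and moment map $\mu$, and suppose that $H=\varphi\circ\mu$ on $U$ with $\varphi$ smooth. Then for every $p\in U$ the Hessian of $\varphi$ is nonnegative on $d\mu(T_pM)$, and $(\shP_t)_p$ converges in the Lagrangian Grassmannian. If $J_0$ is $T$-invariant and the Hessian is positive definite, the limit is $(\shP_{\mathrm{mix}})_p$.
\end{theorem}

\begin{proof}
Let $\xi_j^\#$ be the fundamental vector fields, with $\omega(-,\xi_j^\#)=d\mu_j$. On $T_pM$ put $N_0v=\sum\varphi_{jl}\,d\mu_l(v)\,\xi_j^\#$ and $I=\im N_0$. Then $I$ is isotropic, and $\omega(-,N_0-)$ is the pullback of the Hessian by $d\mu$. In the coordinates of Subsection \ref{sec-nev}, $N_0$ therefore sends $(x,\theta)$ to the vector of $I$ with $\theta'=Sx'$, where $S$ is real, symmetric and invertible.

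Let $a_s=\exp(-s\,d\varphi(\mu(p)))\in T$. At $p$ we have $d\Phi_s=da_s\circ(1-sN_0)$. By \eqref{eq-equiv},
$$\shP(s+i)_p=(1+sN_0)\,(a_s^*\shP_1)_p .$$
Hence $Y(\sigma)=Z(\sigma)-\sigma\diag(S,0)$ is almost periodic on the line $\Im\sigma=1$. Above this line it is $O(|\sigma|^2)$, by Theorem \ref{thm-nev}. By the Phragm\'en--Lindel\"of principle it is bounded there. Its Poisson representation then shows that $Y(it)$ converges to the mean value of $Y(s+i)$.

Since $\Im Z(it)>0$, we get $S>0$, which proves the assertion about the Hessian. Also $A(it)^{-1}\to0$, while $B(it)$ and $C(it)$ converge. So \eqref{eq-graph} gives the convergence of $(\shP_t)_p$. In the last case of the statement, $I$ is the tangent space of the orbit. The block $C$ is constant on the real axis and hence everywhere, so the limit is $((\shP_0)_p\cap I_\CC^\perp)\oplus I_\CC$.
\end{proof}

\subsection{The limit of the quantizations}

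Assume $(**)$ and fix $k\ge1$. The Kostant--Souriau operator on $L^k$-valued forms is
\begin{equation}\label{eq-KS}
\widehat H=kH+i(d^\nabla\imath_V+\imath_Vd^\nabla).
\end{equation}
The operator $-i\widehat H$ generates pullback by the lift of $\Phi_s$ to $L^k$ determined by $H$. This lift preserves the metric and the connection. So $\widehat H$ commutes with $d^\nabla$ and is symmetric for $[\,,]$.

By Kodaira vanishing, the spaces $\shH_t=\shH_{J_t}$ form a smooth vector bundle over $[0,\infty)$. Let $\Pi_t$ and $\|\cdot\|_t$ be the projection and the norm of $J_t$. A section $\alpha_t$ is \emph{parallel} if $\Pi_t\dot\alpha_t=0$. Parallel transport is unitary, since $[\,,]$ does not depend on $t$. For $\alpha,\beta\in\shH_t$, Stokes' theorem gives $[d^\nabla\imath_V\alpha,\beta]=0$. Thus the Toeplitz operator $T_t=\Pi_t\,kH$ equals $\Pi_t\widehat H$ on $\shH_t$.

\begin{theorem}\label{thm-quantum}
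Assume $(**)$ and identify the spaces $\shH_t$ by parallel transport. Then $T_t$ decreases to a limit $T_\infty$, with $0\le T_t-T_\infty\le m/(2t)$. For $\alpha\in\shH_t$,
\begin{equation}\label{eq-quasi}
\|(\widehat H-T_t)\alpha\|_t^2\le\frac m{2t^2}\|\alpha\|_t^2,\qquad
\|(\widehat H-T_\infty)\alpha\|_t\le\frac{m+1}{2t}\|\alpha\|_t .
\end{equation}
\end{theorem}

\begin{proof}
Let $\alpha=\alpha_t$ be a parallel section. In $J_t$-unitary coordinates at a point, an $(m,0)$-form for $J(\sigma)$ is a multiple of
$$\bigwedge_j\Big(dz_j-\sum_lW_t(\sigma)_{jl}\,d\bar z_l\Big).$$
We apply this to $\Phi_s^*\alpha_t$, with $\sigma=s+it$, and differentiate at $s=0$. This gives
$$\widehat H\alpha=T_t\alpha+a+b,$$
where $a$ has type $(m,0)$ and is orthogonal to $\shH_t$, while $b$ has type $(m-1,1)$ and $|b|^2=e_t|\alpha|^2$ pointwise. The form $b$ is primitive, because $\omega\wedge\Phi_s^*\alpha=0$ for all $s$. Since $\widehat H\alpha$ is $d^\nabla$-closed, Lemma \ref{lem-L2} and \eqref{eq-schwarz} give
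\begin{equation}\label{eq-ab}
\|a\|_t^2\le\|b\|_t^2\le\frac m{4t^2}\|\alpha\|_t^2 .
\end{equation}
This proves the first inequality in \eqref{eq-quasi}.

Now differentiate the same expression along the imaginary axis. As $W_t$ is holomorphic, $\dot\alpha-\widehat H\alpha$ has type $(m,0)$. It is also $d^\nabla$-closed, so it lies in $\shH_t$. Since $\Pi_t\dot\alpha=0$, we conclude that $\dot\alpha=a+b$. Therefore
$$\frac d{dt}[T_t\alpha,\alpha]=\frac d{dt}[\widehat H\alpha,\alpha]=2\Re[\widehat H\alpha,\dot\alpha]=2\big(\|a\|_t^2-\|b\|_t^2\big).$$
By \eqref{eq-ab}, $-m/(2t^2)\le\dot T_t\le0$. Integration gives the existence of $T_\infty$ and the stated bound. Finally, $(T_t-T_\infty)\alpha$ is orthogonal to $a+b$, and
$$\frac{m^2}{4t^2}+\frac m{2t^2}\le\Big(\frac{m+1}{2t}\Big)^2.\qedhere$$
\end{proof}

The eigenvalues of $T_\infty$ play the role of the values of $kH$ on Bohr--Sommerfeld fibres, although no fibration is given. The spectrum of each $T_t$ depends on the complex structure. We now show that this dependence disappears locally in the limit.

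\begin{theorem}\label{thm-indep}
Assume $(**)$, and let $\{J'_t\}$ be a second complete geodesic ray on $(M,\omega)$ with the same Hamiltonian $H$. Suppose that $\delta=\max_Md(J_0,J'_0)<1$. Then, for every $k\ge1$, the operators $T_\infty$ and $T'_\infty$ have the same eigenvalues, with multiplicities. In particular, these eigenvalues are constant along any path of such rays whose initial complex structures vary continuously in $C^0$.
\end{theorem}

\begin{proof}
We first show that $d(J_t,J_t')\le\delta$ for all $t$. Holomorphic maps to Siegel space are harmonic, and the distance function of that space is convex. So for each $p$ the function $d(J(\sigma)_p,J'(\sigma)_p)$ is subharmonic in $\sigma$. It is at most $\delta$ on the real axis. By \eqref{eq-equiv} and \eqref{eq-two} it is $O(\log(2+t))$, uniformly in $s$. Subtracting $\varepsilon t$, applying the maximum principle and letting $\varepsilon\to0$ proves the claim. In particular the norms $\|\cdot\|_t$ and $\|\cdot\|'_t$ are equivalent, uniformly in $t$.

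Let $\beta\in\shH'_t$, and let $W$ be the matrix of $\shP'_t$ relative to $J_t$, so that $|W|\le\delta$. At each point $\beta$ is a multiple of $\bigwedge_j(dz_j-\sum_lW_{jl}d\bar z_l)$. Taking types with respect to $J_t$, we find
$$\|\beta^{m-1,1}\|_t\le\delta\,\|\beta^{m,0}\|_t,\qquad
\beta\wedge\bar\beta=\det(1-WW^*)\,\beta^{m,0}\wedge\overline{\beta^{m,0}} .$$
Lemma \ref{lem-L2} now gives
$$\|\Pi_t\beta\|_t^2\ge(1-\delta^2)\|\beta^{m,0}\|_t^2\ge(1-\delta^2)\,[\beta,\beta] .$$
Thus $\Pi_t:\shH'_t\to\shH_t$ is injective. By symmetry the two spaces have the same dimension. So this map is an isomorphism, and its inverse is bounded uniformly in $t$.

For $\alpha\in\shH_t$ and $\beta\in\shH_t'$, the symmetry of $\widehat H$ gives
$$[(\Pi_tT'_t-T_t\Pi_t)\beta,\alpha]=[(T'_t-\widehat H)\beta,\alpha]-[\beta,(T_t-\widehat H)\alpha].$$
By \eqref{eq-quasi}, the right side is $O(1/t)\,\|\alpha\|_t\|\beta\|'_t$. Hence $\|T_t-\Pi_tT'_t\Pi_t^{-1}\|\to0$. The characteristic polynomials of $T_t$ and $T'_t$ therefore have the same limit.
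\end{proof}

\subsection{Real directions and the K-energy}

Along a geodesic, the second derivative of the K-energy is a positive constant times $\int|\bar\partial\nabla^{1,0}H|^2d\vol$; see \cite{Ma,Do}. The integrand is a constant multiple of $|\partial_tJ_t|^2$, and hence of $e_t$. We normalize the K-energy so that
\begin{equation}\label{eq-K}
\shK(0)=0,\qquad\shK''(t)=4\int_Me_t\,d\vol .
\end{equation}
By \eqref{eq-schwarz}, $0\le\shK''\le m/t^2$, so $\kappa=\lim\shK'(t)$ is finite. Let $W$ be the matrix of $\shP_t$ relative to $J_0$, and put
$$\Psi_t=-\log\det(1-WW^*)=-\log\Delta(J_t;\shP_0,\shP_0)\ge0 .$$

\begin{theorem}\label{thm-K}
Assume $(*)$. For every $t>0$,
\begin{equation}\label{eq-Kformula}
\Big|\kappa t-\shK(t)-\int_M\Psi_t\,d\vol\Big|\le2m .
\end{equation}
Consequently $\liminf(\kappa t-\shK(t))/\log t\ge\int_M\rank N\,d\vol$. If $\kappa t-\shK(t)$ is bounded, then almost everywhere $\shI=0$ and $J_t$ converges.
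\end{theorem}

\begin{proof}
Fix $p$ and $t$, and put $h(\sigma)=-\log\det(1-W_t(\sigma)W_t(\sigma)^*)$. Then $h\ge0$ and $h(it)=0$. By \eqref{eq-two} and the smoothness of the ray up to time zero, $h=O(\log(2+|\sigma|))$. By \eqref{eq-mob}, changing the base point $J_t$ changes $h$ by a harmonic function. Taking $J(s+i\tau)$ as base point, we find that the Laplacian of $h$ at $s+i\tau$ is $4e_\tau(\Phi_s(p))$. This is $O((1+\tau)^{-2})$.

The Green function $\frac1{2\pi}\log\big|\frac{\sigma+it}{\sigma-it}\big|$ has integral $\min(t,\tau)$ over the line $\Im\sigma=\tau$. So the Green potential of the Laplacian of $h$ vanishes on the real axis and has logarithmic growth. Its sum with $h$ is a nonnegative harmonic function of logarithmic growth, hence the Poisson integral of $h|_\RR$. Evaluating at $it$ and integrating over $p$, we get
$$\int_M\int_\RR h(s)\,\pi_t(s)\,ds\,d\vol=\int_0^\infty\min(t,\tau)\,\shK''(\tau)\,d\tau=\kappa t-\shK(t).$$
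By \eqref{eq-equiv}, $h(s)$ is the value of $-\log\Delta(J(it-s);\shP_0,\shP_0)$ at $\Phi_s(p)$. Now \eqref{eq-shift} gives \eqref{eq-Kformula}.

At a point where $N$ has rank $r$, Theorem \ref{thm-N}(iii) shows that $r$ eigenvalues of $g_t$ relative to $g_0$ are $O(1/t)$. So $\Psi_t\ge r\log t-O(1)$ there, and Fatou's lemma gives the lower bound. If $\shI\ne0$ on a set of positive volume, then $\Psi_t\to\infty$ in measure on that set by Theorem \ref{thm-main}(i), and $\kappa t-\shK(t)\to\infty$. Otherwise Theorem \ref{thm-main}(ii) says that $J_t$ converges almost everywhere.
\end{proof}

\end{document}
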